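\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\val}{val}
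\DeclareMathOperator{\cond}{cond}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Artin $L$-functions on buildings and Langlands factors with monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and Li expressed the unramified $L$-function of a finite quotient of the building of $\PGL_3$ through Artin $L$-functions of closed geodesics. We prove such an identity for the full Langlands factors, monodromy included. It holds for every reductive group, at every level, and for each Harish-Chandra component of the spectrum separately. For $\PGL_n$ we give a closed formula for every conductor. We also determine all spectral products that admit an identity of this kind, exactly for $\PGL_n$ and up to an unavoidable power in general.
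\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a nonarchimedean local field of any characteristic, $\oo$ is its valuation ring, $\varpi$ is a prime element and $q=|\oo/\varpi\oo|$. Let $G$ be the group of $F$-points of a connected reductive group and $X$ its extended building. Take a discrete cocompact subgroup $\G$ of $G$ and a finite-dimensional complex representation $\rho$ of $\G$. Put $X_\G=\G\backslash X$. Write $m(\pi)$ for the multiplicity of an irreducible $\pi$ as a composition factor of the smooth induced representation $\Ind_\G^G\rho$.

For $G=\PGL_3(F)$ and torsion-free $\G$, Kang and Li \cite{KL2} proved
\begin{equation}\label{KLid}
(1-u^3)^{\chi(X_\G)\dim\rho}\prod_{\pi\ \mathrm{unramified}}L(\pi,qu)^{m(\pi)}=\frac{L_1(X_\G,\rho,u)}{L_2(X_\G,\rho,-u)},
\end{equation}
where $L_1$ and $L_2$ are Euler products over closed edge geodesics and closed galleries. Kang and Yu \cite{KY} extended the case of trivial $\rho$ to $\PGL_n$. These identities involve the $L$-factors of the unramified constituents only. The factor of a ramified constituent depends on the monodromy operator of its parameter, so it is not a function of the cuspidal support and cannot be read off from the Bernstein centre. We show that closed geodesics nevertheless compute it.

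Let $c$ be a rational geodesic in $X$, and let $G_c$ be the group of pairs $(g,m)\in G\times\Z$ with $gc(s)=c(s+m)$ for all $s$. For a finite-dimensional smooth representation $\tau$ of $G_c$, set
\begin{equation}\label{artin}
L(X_\G,c,\rho,\tau,u)=\prod_{\fp}\det\big(1-\rho(Frob_\fp)\otimes\tau(hol_\fp)\,u^{l_A(\fp)}~\big|~(V_\rho\otimes V_\tau)^{I_\fp}\big)^{-1}.
\end{equation}
The product is over the primitive closed geodesics of type $c$ in $X_\G$. The finite groups $I_\fp$ are trivial when $\G$ is torsion-free. Definitions are in \S3.1 and \S4.1, where we also attach to $c$ a parabolic subgroup $P=MN$, a compact open subgroup $J$ of $M$ and a generator $(t,e)$ of $G_c/J$. For an admissible representation $V$ of $G$ put
$$Z_{c,\tau}(V)=\det\big(1-u^e\delta_P(t)^{-1}\,t\otimes\tau(t,e)~\big|~(V_N\otimes V_\tau)^J\big)^{-1}.$$

\begin{theorem}\label{rat}
The product \eqref{artin} is a well-defined power series, and it equals the rational function $Z_{c,\tau}(\Ind_\G^G\rho)$.
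\end{theorem}

A finite product of integer powers of the functions $Z_{c,\tau}$ will be called a \emph{geodesic product}.

We turn to the spectral side. Every irreducible $\pi$ is the Langlands quotient of a standard module $\Std(\pi)$, and the standard modules form a basis of the Grothendieck group. Define integers $\mu(\pi)$ by
$$[\Ind_\G^G\rho]=\sum_\pi m(\pi)[\pi]=\sum_\pi\mu(\pi)[\Std(\pi)].$$
Both sums are finite on each Bernstein component. We have $\mu(\pi)=m(\pi)$ if all constituents with the cuspidal support of $\pi$ are tempered, and also if $G=\PGL_n(F)$ and $\pi$ is unramified.

The irreducible representations are partitioned into Harish-Chandra components $\ft$, indexed by discrete series of Levi subgroups up to twisting and conjugation. In \S2.2 we define the notion of a \emph{local factor} $z$ on $\ft$. Whenever Langlands parameters have been attached to the members of $\ft$, the Langlands factor $z(\pi)=L(\pi,r,u)$ is a local factor for every representation $r$ of ${}^LG$. Our main result is the following.

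\begin{theorem}\label{main}
Let $z$ be a local factor on a Harish-Chandra component $\ft$. Let $\Pi$ be a finitely generated projective smooth representation of $G$, and put $w(\pi)=\dim\Hom_G(\Pi,\Std(\pi))$. There are finitely many pairs $(c_j,\tau_j)$ and integers $n_j$ such that, for all $\G$ and $\rho$,
$$\prod_{\pi\in\ft}z(\pi)^{\mu(\pi)w(\pi)}=\prod_jL(X_\G,c_j,\rho,\tau_j,u)^{n_j}.$$
\end{theorem}

For a compact open subgroup $U$, the choice $\Pi=\ind_U^G1$ gives $w(\pi)=\dim\Std(\pi)^U$. Only finitely many $\ft$ then contribute, and their product is the $L$-function of level $U$. For quasi-split $G$ one can take a Bernstein summand of a Gelfand--Graev representation, which is finitely generated and projective \cite{BH,CS}. Then $w(\pi)\in\{0,1\}$, and for $\PGL_n$ we obtain $w=1$ on $\ft$.

For the standard $L$-factors of $\PGL_n$ there is a closed formula. Let $L_i^{(m)}(X_\G,\rho,u)$ be the Artin $L$-function of the $i$-dimensional geodesics, twisted by a sign and by the action of the holonomy on a projective space over $\oo/\varpi^m\oo$; see \S3.3. Let $\cond(\pi)$ be the conductor exponent of $\pi$.

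\begin{theorem}\label{closed}
Let $G=\PGL_n(F)$ with $n\ge2$, and let $\G$ be torsion-free. For every $m\ge0$,
$$(1-u^n)^{\delta_{m,0}\chi(X_\G)\dim\rho}\prod_{\cond(\pi)\le m}L(\pi,q^{\frac{n-1}2}u)^{\mu(\pi)\binom{m-\cond(\pi)+n-2}{n-2}}=\prod_{i=1}^{n-1}L_i^{(m)}(X_\G,\rho,u)^{(-1)^{i+1}}.$$
\end{theorem}

The case $m=0$ contains \eqref{KLid} and the identity of \cite{KY} for $\PGL_n(F)$. Taking $(n-1)$-st differences in $m$ isolates the product over a single conductor, with exponents $\mu(\pi)$.

Next we find all identities of this type. Call a function on a complex torus \emph{monomial} if it is a finite product
$$x\mapsto\prod_j\big(1-b_j\lambda_j(x)u^{k_j}\big)^{n_j},$$
where $b_j\in\C^\times$, $k_j\ge1$, $n_j\in\Z$ and the $\lambda_j$ are algebraic characters. Below, $\sigma_x$ runs through the unitary unramified twists of $\sigma$ as $x$ runs through a compact torus $D_M^1$ (\S2.1).

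\begin{theorem}\label{PW}
Let $f$ assign to each irreducible tempered representation a rational function of $u$ with value $1$ at $u=0$, and extend $f$ multiplicatively to direct sums. Some positive power of $f$ is the restriction of a geodesic product if and only if
\begin{enumerate}
\item[(a)] $f=1$ outside finitely many Bernstein components, and
\item[(b)] for every parabolic subgroup $P=MN$ and irreducible tempered representation $\sigma$ of $M$, the function $x\mapsto f(i_P\sigma_x)$ on $D_M^1$ is monomial.
\end{enumerate}
For $\GL_n(F)$ and $\PGL_n(F)$ no power is needed.
\end{theorem}

Theorem \ref{main} counts standard modules rather than irreducible ones, and Theorem \ref{PW} involves a power. Neither feature can be removed.

\begin{proposition}\label{sharp} $ $
\begin{enumerate}
\item Let $G=\PGL_n(F)$, $n\ge2$. No geodesic product takes the value $L(\St,u)^{m(\St)}$ at $\Ind_\G^G1$ for all $\G$. For $n=2$ the same is true of $\prod_\pi L(\pi,u)^{m(\pi)\dim\pi^U}$, where $U$ is an Iwahori subgroup.
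\item For $G=\SL_3(\mathbb Q_7)$ there is an $f$ satisfying \textup{(a)} and \textup{(b)} which is not the restriction of a geodesic product.
\end{enumerate}
\end{proposition}

The proof of Theorem \ref{main} is cohomological. In \S5 we show that a large class of determinants on $\Ext$ groups are geodesic products. In \S6 we use the Schwartz algebra to construct determinants in this class which detect a single Harish-Chandra component. Theorem \ref{closed} is proved in \S7, independently of \S\S5--6, and the last two statements are proved in \S8.

\begin{remark}
The identity for graphs is due to Ihara \cite{Ih} and Bass \cite{Ba}. Unramified identities in rank two are proved in \cite{KL1,KLW,FLW}, and for abstract complexes of type $\widetilde A_2$ in \cite{KW}. Deitmar \cite{De} studied geodesic zeta functions twisted by holonomy and proved their rationality through Jacquet modules; see also \cite{DK}. Theorem \ref{rat} is a variant of his result. The integrality of the exponents in Theorem \ref{main} rests on a theorem of Bartels and L\"uck \cite{BL} and on the comparison theorems of Meyer \cite{Me} and Opdam--Solleveld \cite{OS}. Ordering components by the norm of the infinitesimal character is a known device, used for instance in \cite{So}. The algebra $B$ of \S6 is in the spirit of the algebra that Braverman and Kazhdan \cite{BK} place between the Hecke and Schwartz algebras. The use of Euler--Poincar\'e terms on Levi subgroups in \S7 recalls Drinfeld's formula in \cite{La}, and the induction in \S8 follows \cite{BDK}.
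\end{remark}

\section{Representations and their $L$-functions}

\subsection{The Bernstein centre}
Representations are smooth and complex. We write $i_P,r_P$ for normalized parabolic induction and restriction, $V_N$ for the unnormalized Jacquet module, $\ind$ for compact induction and $\cH$ for the Hecke algebra of $G$. Set $\delta_P(g)=|\det(\mathrm{Ad}\,g\,|\,\mathrm{Lie}\,N)|$.

For a Levi subgroup $M$, let $A_M$ be its split central torus and $X^*(M)$ its group of $F$-rational characters. Put $D_M=X^*(M)\otimes\C^\times$, and let $D_M^1$ be its maximal compact subgroup. A point $x=\sum\chi_j\otimes x_j$ defines the character $\chi_x(g)=\prod x_j^{\val\chi_j(g)}$, and we write $\sigma_x=\sigma\otimes\chi_x$. The lattice $X_*(A_M)$ has finite index in $X^*(D_M)$, and $\chi_x(\eta(\varpi))=\eta(x)$ for $\eta\in X_*(A_M)$. For $L\subset M$ we have $D_M\subset D_L$. We give the spaces $\mathfrak a_M=X^*(D_M)\otimes\mathbb Q$ the rational inner products induced by a Weyl-invariant one on a maximal split torus.

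Let $\Omega(G)$ be the variety of conjugacy classes $[L,\sigma]$ of cuspidal pairs, and let $\fZ=\fZ(G)$ be its ring of regular functions. Only finitely many components are relevant at a time, so we treat $\fZ$ as a noetherian ring. We use the following results of Bernstein \cite{Be,Re}, together with the geometric lemma.

\begin{enumerate}
\item[(B1)] A finitely generated representation $Q$ is noetherian and has a finite resolution by finitely generated projectives. For compact open $U$, the space $Q^U$ is a finite $\fZ$-module.
\item[(B2)] The functors $i_P,r_P$ are exact, preserve finite generation, and are linear with respect to the finite homomorphism $\fZ(G)\to\fZ(M)$. The functor $r_P$ is left adjoint to $i_P$ and right adjoint to $i_{\bar P}$.
\item[(B3)] For a cuspidal pair $(L,\sigma)$, the representation $i_P\sigma_x$ is irreducible for $x$ in a dense Zariski open subset of $D_L$. Its composition factors do not depend on $P$.
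\end{enumerate}
On a fixed component, $Q\mapsto Q^U$ is an equivalence of categories for suitable small $U$. Hence Nakayama's lemma and the Artin--Rees lemma apply to finitely generated representations and ideals of $\fZ$.

\subsection{Local factors}
Let $\delta$ be a unitary discrete series representation of a Levi subgroup $M$. Consider the maps $x\mapsto\epsilon\cdot n(x)$ of $D_M$, where $n\in N_G(M)$ and $n\delta\cong\delta_\epsilon$. They form a finite group $W_\ft$. The \emph{Harish-Chandra component} $\ft$ of $(M,\delta)$ is the set of irreducible $\pi$ such that $\Std(\pi)$ is a direct summand of some $i_P\delta_x$, the summand being obtained by inducing in stages through the Langlands data of $\pi$. By the classifications of Harish-Chandra and Langlands, these sets partition the irreducible representations, and $\pi$ determines the class $x(\pi)\in D_M/W_\ft$ of $x$. Moreover $\pi$ is tempered exactly when $x\in D_M^1$.

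A \emph{local factor} on $\ft$ is a $W_\ft$-invariant monomial function $z$ on $D_M$. We write $z(\pi)$ for $z(x(\pi))$.

Suppose Langlands parameters are given, compatibly with twisting and with these two classifications, as they are for $\GL_n$. If $\delta$ has Weil--Deligne parameter $(\varphi,\mathcal N)$, then the parameter of $\pi$ is its unramified twist by $x(\pi)$. Here $D_M$ is mapped into the centre of the dual group of $M$. Thus
$$L(\pi,r,u)=\det\big(1-u\,r(x(\pi)\varphi(\mathrm{Fr}))~\big|~(\ker r(\mathcal N))^{I_F}\big)^{-1}.$$
Decomposing $(\ker r(\mathcal N))^{I_F}$ under $D_M$ shows that this is a local factor. The proof of Theorem \ref{main} makes no use of parameters.

\subsection{Tempered representations}
For $\theta=[L,\sigma]$, write $\sigma$ as a unitary representation twisted by a positive character, viewed in $X^*(L)\otimes\mathbb R$. Let $\|\theta\|$ be the length of that character. Write $\theta(\pi)$ for the cuspidal support of $\pi$ and put $\|\ft\|=\|\theta(\delta)\|$. As the central character of $\delta$ is unitary,
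\begin{equation}\label{pyth}
\|\theta(\delta_x)\|^2=\|\ft\|^2+\big\||\chi_x|\big\|^2.
\end{equation}
Let $\cT_\ft$ be the category of finite length representations whose composition factors are tempered members of $\ft$. Let $\cS$ be the Schwartz algebra of $G$. We quote two results.

\begin{enumerate}
\item[(T1)] (Harish-Chandra \cite{Wa}.) Each Bernstein component contains finitely many $\ft$. The Fourier transform is an isomorphism of topological algebras $\cS\cong\bigoplus_\ft\cS_\ft$. Here $\cS_\ft$ consists of the smooth families of operators on $i_P\delta_x$, $x\in D_M^1$, which are bi-invariant under some compact open subgroup and commute with the normalized intertwining operators. Objects of $\cT_\ft$ extend continuously to $\cS_\ft$-modules, and their subrepresentations are submodules.
\item[(T2)] (\cite{Me}, \cite[Theorems 1--3 and the accompanying comparison of $\Ext$ groups]{OS}.) All $\Ext_G$ groups between $\cT_\ft$ and $\cT_{\ft'}$ vanish for $\ft\ne\ft'$. If $V',V\in\cT_\ft$ and $i>0$, each class in $\Ext^i_G(V',V)$ is killed by some embedding $V\to V''$ in $\cT_\ft$.
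\end{enumerate}
The last assertion is a reformulation. The cited papers identify these $\Ext$ groups with those over the formal completions of $\cS$ at points of $D_M^1/W_\ft$. Each completion is Morita equivalent to a twisted crossed product of a formal power series ring by a finite group. Over such an algebra, the injective hull of a finite length module is a union of finite length modules.

\section{Geodesics on the building $X$}

\subsection{Rational geodesics}
Let $\eta$ be a cocharacter of $G$ defined over $F$, with centralizer $M$, and put $a=\eta(\varpi)$. Let $P=MN$ be the parabolic subgroup such that conjugation by $a$ contracts $N$. The element $a$ acts as a translation on the extended building $X_M\subset X$. Given $k\ge1$, write this translation as $o\mapsto o+k\nu$. A \emph{rational geodesic} is a map
$$c(s)=o+s\nu\qquad(s\in\mathbb R),$$
with $o\in X_M$. It is constant if $\eta$ is trivial.

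If $(g,m)\in G_c$, then $g$ fixes both ends of $c$ and so lies in $P\cap\bar P=M$. The pointwise fixer $J$ of $c$ is therefore compact and open in $M$. Since $(a,k)\in G_c$, the image of $G_c$ in $\Z$ is $e\Z$ for a positive divisor $e$ of $k$. Choose $(t,e)\in G_c$.

\subsection{Paths}
Let $U$ be a Moy--Prasad subgroup of positive depth at $c(0)$. It has an Iwahori factorization $U=N_0J_0\bar N_0$ with respect to $P$ and $\bar P$ \cite{MP}. As the base point moves forward along $c$, the middle factor is constant, the first shrinks and the last grows. So for $(g,m)\in G_c$ with $m>0$,
\begin{equation}\label{pos}
gJ_0g^{-1}=J_0,\qquad gN_0g^{-1}\subset N_0,\qquad g^{-1}\bar N_0g\subset\bar N_0,\qquad\bigcap_{j\in\Z}g^jUg^{-j}=J_0.
\end{equation}
A \emph{$g$-path} is a sequence of cosets $h_jU$ with $h_j^{-1}h_{j+1}\in UgU$.

\begin{lemma}\label{closing}
For $\g\in G$, the map $hJ_0\mapsto hU$ is a bijection from $\{hJ_0:h^{-1}\g h\in gJ_0\}$ onto $\{hU:h^{-1}\g h\in UgU\}$.
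\end{lemma}

\begin{proof}
By \eqref{pos}, $UgU=N_0gU$ and $N_0$ fixes $g^{-j}U$ for all $j\ge0$. By induction, $G$ is transitive on the $g$-paths of each finite length. By compactness it is transitive on bi-infinite $g$-paths. Thus every bi-infinite $g$-path has the form $(h'g^jU)_j$ for a unique coset $h'J_0$. If $h^{-1}\g h\in UgU$, apply this to the path $(\g^jhU)_j$. Uniqueness gives $\g h'J_0=h'gJ_0$, and $hU\mapsto h'J_0$ is the inverse map.
\end{proof}

\subsection{Straight tubes for $\PGL_n$}
Let $\mathbf k=(k_1,\dots,k_i)$ be a sequence of positive integers with sum $k<n$, taken up to rotation. Choose a chain of lattices $\Lambda_j\supsetneq\Lambda_{j+1}$ in $F^k$ with $\Lambda_{j+i}=\varpi\Lambda_j$ and $\dim\Lambda_{j-1}/\Lambda_j=k_j$. Any $i+1$ consecutive vertices $[\Lambda_j\oplus\oo^{n-k}]$ span an $i$-simplex. These simplices pave a straight tube, which is an $i$-geodesic in the sense of \cite{KY}.

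Let $c_{\mathbf k}$ be the barycentric axis of the tube, parametrized so that $\mathrm{diag}(\varpi1_k,1_{n-k})$ advances it by $k$. The elements of $G_{c_{\mathbf k}}$ are represented by the pairs $(\mathrm{diag}(g,g'),\val\det g)$, where $g$ preserves the chain and $g'\in\GL_{n-k}(\oo)$. Let $\varepsilon(g)$ be the sign of the permutation that $g$ induces on the $i$ homothety classes $[\Lambda_j]$. Let $g'$ act on the projective space of row vectors over $\oo/\varpi^m\oo$, which is a point for $m=0$. Set
$$\tau_m=\varepsilon\otimes\C[\mathbb P^{n-k-1}(\oo/\varpi^m\oo)],\qquad L_i^{(m)}(X_\G,\rho,u)=\prod_{\mathbf k\text{ with }i\text{ parts}}L(X_\G,c_{\mathbf k},\rho,\tau_m,u).$$
For $n=3$, the translates of the tubes $(1)$, $(2)$ and $(1,1)$ are the bi-infinite edge paths of types $1$ and $2$ and the type $1$ galleries of \cite[\S3.3]{KL2}. Hence $L_1^{(0)}(u)=L_1(u)$ and $L_2^{(0)}(u)=L_2(-u)$.

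\section{Artin $L$-functions with holonomy}

\subsection{Primes}
The shift $s\mapsto s+e$ of the parameter acts on the orbit $Gc\cong G/J$ as right multiplication by $t$. A \emph{primitive closed geodesic of type $c$} is a finite orbit $\fp$ of this shift on $\G\backslash G/J$. Its algebraic length is $l_A(\fp)=e|\fp|$. Choose $\G hJ\in\fp$ and $\g\in\G$ with $\g hc(s)=hc(s+l_A(\fp))$, and put
$$Frob_\fp=\g,\qquad hol_\fp=(h^{-1}\g h,l_A(\fp))\in G_c,\qquad I_\fp=\G\cap hJh^{-1}.$$
An element $\g'\in I_\fp$ acts on $V_\rho\otimes V_\tau$ by $\rho(\g')\otimes\tau(h^{-1}\g'h,0)$. The element $\g$ normalizes $I_\fp$ and is unique modulo $I_\fp$. Changing $h$ conjugates all the data. So the factors of \eqref{artin} are well defined. For constant $c$ the product is finite; such products play the part of the power of $1-u^3$ in \eqref{KLid}.

\subsection{A proof of Theorem \ref{rat}}
Take $U$ so deep that $\tau$ is trivial on $J_0$. Let $l\ge1$ and $g\in t^lJ$, and let $T_g=\sum_{y\in UgU/U}y$ act on $V^U$, for $V$ admissible. By \eqref{pos} and Jacquet's lemma \cite[\S\S3.3, 4.1]{Ca}, the map $V^U\to V_N^{J_0}$ is surjective and carries $T_g$ to $\delta_P(g)^{-1}g$, and $T_g$ is nilpotent on its kernel. It follows that
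\begin{equation}\label{trace}
\log Z_{c,\tau}(V)=\sum_{l\ge1}\frac{u^{le}}{l}\,a_l,\qquad a_l=\frac1{[J:J_0]}\sum_{g\in t^lJ/J_0}\Tr\tau(g,le)\,\Tr(T_g\,|\,V^U).
\end{equation}

Now let $V=\Ind_\G^G\rho$. Then $\Tr(T_g\,|\,V^U)$ is a sum over the finitely many $\G$-orbits of pairs $(\g,hU)$ with $\g\in\G$ and $h^{-1}\g h\in UgU$. Each orbit contributes $\Tr\rho(\g)$ divided by the order of its stabilizer. By Lemma \ref{closing} we may use instead the pairs $(\g,hJ_0)$ with $h^{-1}\g h\in gJ_0$. Summing over $g$ and passing from $G/J_0$ to $G/J$ gives the finite sum
$$a_l=\sum_{h\in\G\backslash G/J}\frac1{|\G\cap hJh^{-1}|}\sum_{\g\in\G\cap ht^lJh^{-1}}\Tr\rho(\g)\,\Tr\tau(h^{-1}\g h,le).$$
The inner sum is nonempty exactly when $\G hJ$ lies on a prime $\fp$ with $|\fp|$ dividing $l$. That point then contributes the trace of $(\rho(Frob_\fp)\otimes\tau(hol_\fp))^{l/|\fp|}$ on the $I_\fp$-invariants. So there are finitely many primes of each length, and \eqref{trace} is the logarithm of \eqref{artin}. \qed

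\subsection{Geodesic products in families}

\begin{lemma}\label{family}
A geodesic product $\cG$ is multiplicative in exact sequences and equals $1$ outside finitely many Bernstein components. If $P'=M'N'$ is parabolic and $\sigma$ is a finite length representation of $M'$, then $x\mapsto\cG(i_{P'}\sigma_x)$ is monomial on $D_{M'}$.
\end{lemma}

\begin{proof}
The first sentence follows from \eqref{trace}. For the second, take $\cG=Z_{c,\tau}$ with $\tau$ irreducible. By the geometric lemma, $r_Pi_{P'}\sigma_x$ is, in the Grothendieck group, a finite sum of families $W_x$. Each $W_x$ is induced from a fixed irreducible representation twisted by the restriction of a conjugate of $\chi_x$.

The spaces $(W_x\otimes V_\tau)^J$ form an algebraic vector bundle over $D_{M'}$ on which $(t,e)$ acts. Its $(k/e)$-th power acts as the central element $(a,k)$, hence by a scalar of the form $b\lambda(x)$. So its characteristic polynomial divides a power of $T^{k/e}-b\lambda$ in $\C[D_{M'}][T]$. The monic irreducible factors of this binomial are again of the form $T^{k'}-b'\lambda'$, which proves the lemma.
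\end{proof}

\section{Determinants on $\Ext$ groups}

\subsection{Monomial pairs}
A \emph{pair} is a finitely generated representation $Q$ of $G$ together with an endomorphism $\phi$. For admissible $V$ set
$$\Delta_Q(V)=\prod_{i\ge0}\det\big(1-u\phi~\big|~\Ext_G^i(Q,V)\big)^{(-1)^{i+1}}.$$
By (B1) this is a rational function. It is multiplicative in exact sequences of pairs. By (B2), a pair $Q'$ for a Levi subgroup $M$ satisfies
\begin{equation}\label{adj}
\Delta_{i_{\bar P}Q'}(V)=\Delta_{Q'}(r_PV).
\end{equation}

Let $\fZ[T]$ act on $Q$ with $T=\phi$, and let $\Supp Q\subset\Omega(G)\times\C$ be the zero set of the annihilator. By Nakayama's lemma, $(\theta,v)\in\Supp Q$ exactly when $Q$ has an irreducible quotient with cuspidal support $\theta$ on which $\phi$ acts by $v$. Consider the finite map $\Omega(M)\times\C\to\Omega(G)\times\C$. By (B2), $\Supp i_PQ'$ lies in the image of $\Supp Q'$, and $\Supp r_PQ$ lies in the preimage of $\Supp Q$.

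Call $Q$ \emph{monomial} if its support lies in a finite union of sets
\begin{equation}\label{binom}
\{([L,\sigma_x],v):x\in D_L,\ v^k=b\lambda(x)\},
\end{equation}
with $(L,\sigma)$ cuspidal, $k\ge1$, $b\in\C^\times$ and $\lambda\in X^*(D_L)$. Let $\mathscr M(G)$ be the group generated by the functions $\Delta_Q$ of monomial pairs.

\begin{theorem}\label{devissage}
Every element of $\mathscr M(G)$ is a geodesic product.
\end{theorem}

\subsection{Roots of a central element}

\begin{lemma}\label{pure}
Let $a,k,P,M$ be as in \S3.1. Let $(Q',\phi)$ be a pair for $M$ with $\phi^k=\beta^ka$ for some $\beta\in\C^\times$. Then $V\mapsto\Delta_{Q'}(r_PV)$ is a geodesic product.
\end{lemma}

\begin{proof}
Let $(g,m)\in M\times\Z$ act by $g(\beta^{-1}\phi)^{-m}$. This identifies such pairs with the finitely generated representations of
$$H=(M\times\Z)/\langle(a,k)\rangle.$$
The group $H$ contains $M$ with index $k$. So by (B1) and averaging, $Q'$ has a finite resolution by finitely generated projective representations of $H$.

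Moreover $H$ is the group of $F$-points of an algebraic group with reductive identity component, namely a union of $k$ copies of $M$. For such groups, Bartels and L\"uck \cite[Corollary 1.2]{BL} prove that the Grothendieck group of finitely generated projectives is generated by the representations $\ind_K^H\tau_0$, with $K$ compact open and $\tau_0$ finite-dimensional. We may therefore assume $Q'=\ind_K^H\tau_0$.

The group $H$ acts properly on $X_M$ by $(g,m)o=go-m\nu$, and $K$ fixes some point $o$. By induction in stages we may take $K$ to be the full stabilizer of $o$. This is $G_c/\langle(a,k)\rangle$, where $c(s)=o+s\nu$. As a representation of $M$, $Q'$ is then a sum of $e$ copies of $\ind_J^M\tau_0$, which $\phi$ permutes cyclically. On $Q'$ we have $\phi^e=\beta^e(t,0)(t,e)^{-1}$. Hence
$$\det\big(1-u\phi~\big|~\Hom_M(Q',r_PV)\big)=\det\big(1-u^e\beta^e\,t\otimes\tau_0^*(t,e)~\big|~(r_PV\otimes\tau_0^*)^J\big).$$
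This is $Z_{c,\tau}(V)^{-1}$ for $\tau(g,m)=\beta^m\delta_P(g)^{1/2}\tau_0^*(g,m)$.
\end{proof}

\subsection{A proof of Theorem \ref{devissage}}
We use noetherian induction on the support $Y$ of a monomial pair $Q$. After filtering $Q$, we may assume that $Y$ is irreducible and that its prime ideal kills $Q$. Then $Y$ lies in a single set \eqref{binom}. The map $(x,v)\mapsto([L,\sigma_x],v)$ is finite, so $Y$ is the image of an irreducible closed set $S\subset D_L\times\C$ on which the equation in \eqref{binom} holds.

\smallskip
\emph{Step 1: the direction of the geodesics.} Consider the nonempty set
$$\mathcal A=\{\lambda/k:\lambda\in X^*(D_L),\ k\ge1,\ v^{-k}\lambda(x)\text{ is constant on }S\}\subset\mathfrak a_L.$$
It is an affine space over the span $\mathfrak a_S$ of the characters of $D_L$ that are constant on $S$. Let $\nu$ be its shortest vector, so that $\nu\perp\mathfrak a_S$. Choose $k$ such that $\eta=k\nu$ lies in $X_*(A_L)$ and $v^{-k}\eta(x)$ is constant on $S$. Let $a$ and $P=MN$ be attached to $\eta$. Note that $L\subset M$.

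Let $Y_M$ be the image of $S$ in $\Omega(M)\times\C$, and let $\fq\subset\fZ(M)[T]$ be its prime ideal. At the point $[L,\sigma_x]$, the element $a\in\fZ(M)$ takes the value $\omega_\sigma(a)\eta(x)$, where $\omega_\sigma$ is the central character. Hence
\begin{equation}\label{root}
T^k-\beta^ka\in\fq\qquad\text{for some }\beta\in\C^\times.
\end{equation}
Define an exact functor on pairs by $\mathcal F(E)=(r_{\bar P}E)_\fq$.

\smallskip
\emph{Step 2: if $\Supp E=Y$, then $\mathcal F(E)\ne0$.} Let $\alpha$ be a root of $A_L$ with $\alpha(\nu)\ne0$, and let $L_\alpha\supset L$ be the Levi subgroup with $\mathfrak a_{L_\alpha}=\ker\alpha$. The characters of the one-dimensional torus $D_L/D_{L_\alpha}$ span the line orthogonal to $\ker\alpha$. That line is not orthogonal to $\nu$, so it is not contained in $\mathfrak a_S$. Thus the map $S\to D_L/D_{L_\alpha}$ is not constant.

By (B3), the two representations of $L_\alpha$ parabolically induced from $\sigma_x$ are irreducible and isomorphic for $x$ outside finitely many cosets of $D_{L_\alpha}$. So this holds for all such $\alpha$ at once when $(x,v)$ lies in a dense open subset $S^\circ$ of $S$.

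Fix $(x,v)\in S^\circ$, and take an irreducible quotient $\pi$ of $E$ at the corresponding point of $Y$. It embeds in $i_{P_1}\sigma_x$ for some parabolic subgroup $P_1$ with Levi factor $L$. A minimal gallery from $P_1$ to $P_2=(P_1\cap M)\bar N$ crosses only walls of roots with $\alpha(\nu)\neq0$. Therefore
$$\pi\hookrightarrow i_{P_1}\sigma_x\cong i_{P_2}\sigma_x=i_{\bar P}\,i^M_{P_1\cap M}\sigma_x.$$
By Frobenius reciprocity, the image of $(x,v)$ in $Y_M$ lies in $\Supp r_{\bar P}E$. This support is closed, so it contains $Y_M$. Since $r_{\bar P}E$ is finitely generated, its localization at $\fq$ is nonzero.

\smallskip
\emph{Step 3: if $Q'$ is a pair for $M$ supported in $Y_M$, the natural map $\mathcal F(i_{\bar P}Q')\to Q'_\fq$ is bijective.} By the geometric lemma, $r_{\bar P}i_{\bar P}Q'\to Q'$ is surjective. Its kernel has a finite filtration whose terms arise from $Q'$ by parabolic restriction, conjugation by some $w\notin M$, and parabolic induction. It suffices to show that no such term has support containing $Y_M$.

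Suppose one does. Then for each $(x,v)\in S$ there are $(x',v)\in S$ and $n\in MwM$ such that $n$ carries $(L,\sigma_{x'})$ to $(L,\sigma_x)$. Thus $S$ is covered by its images under the finitely many maps
$$(x',v)\mapsto(\epsilon\cdot n(x'),v),\qquad n\in N_G(L),\ n\notin M,\ n\sigma\cong\sigma_\epsilon.$$
As $S$ is irreducible, one of these maps preserves $S$. The corresponding $n$ is an isometry of $\mathfrak a_L$ preserving $\mathcal A$, so it fixes $\nu$. It then centralizes $\eta$, contrary to $n\notin M$.

\smallskip
\emph{Step 4: conclusion.} Let $Q'$ be the image of $r_{\bar P}Q$ in $\mathcal F(Q)$. Since $\dim Y_M=\dim Y$, the set $Y_M$ is an irreducible component of the preimage of $Y$. Hence a power of $\fq$ kills $Q'$.

By Step 3, the map $Q\to i_{\bar P}Q'$ adjoint to $r_{\bar P}Q\to Q'$ becomes bijective under $\mathcal F$. Its kernel and cokernel are supported in $Y$, and by Step 2 their supports are proper subsets of $Y$. By induction and \eqref{adj}, $\Delta_Q(V)/\Delta_{Q'}(r_PV)$ is a geodesic product. Finally, by \eqref{root}, Lemma \ref{pure} applies to each quotient $\fq^jQ'/\fq^{j+1}Q'$. \qed

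\section{A cohomological proof of Theorem \ref{main}}

\subsection{An algebra attached to a component}
Let $\ft$ be the component of $(M,\delta)$. Consider the universal family
$$\cI=i_P(\delta\otimes\C[D_M]),$$
whose fibre at $x$ is $i_P\delta_x$. It is finitely generated, and $\fZ$ acts on it through a finite homomorphism to $C=\C[D_M]^{W_\ft}$.

Let $B$ be the $C$-span of the image of $\cH$ in $\End_{\C[D_M]}(\cI)$. By (T1), $\cS_\ft$ is stable under multiplication by $C$. Since $D_M^1$ is Zariski dense in $D_M$, restriction embeds $B$ in $\cS_\ft$. In particular $B$ and $C$ act on every object of $\cT_\ft$, and $C$ acts on an irreducible $\pi$ by evaluation at $x(\pi)$.

For a finitely generated projective $\Pi$, put $\Pi_\ft=B\otimes_\cH\Pi$. This need not be projective, but it behaves like a projective towards $\cT_\ft$.

\begin{proposition}\label{acyclic}
The representation $\Pi_\ft$ is finitely generated. Let $\pi$ be irreducible and tempered with $\|\theta(\pi)\|\le\|\ft\|$. Then $\Ext_G^i(\Pi_\ft,\pi)=0$ unless $i=0$ and $\pi\in\ft$. If $\pi\in\ft$, the natural map $\Hom_G(\Pi_\ft,\pi)\to\Hom_G(\Pi,\pi)$ is bijective, and $C$ acts on its source through $x(\pi)$.
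\end{proposition}

\begin{proof}
By additivity we may take $\Pi=\cH e_U$, where $e_U$ is the idempotent of a compact open subgroup. Then
$$\Pi_\ft=Be_U\subset\Hom_{\C[D_M]}(\cI^U,\cI)\cong\cI^{\oplus s}$$
for some $s$. So $\Pi_\ft$ is finitely generated by (B1).

Let $\fm\subset\fZ$ be the maximal ideal of a point $\theta$ with $\|\theta\|\le\|\ft\|$. The quotient $\cI/\fm^l\cI$ has a finite filtration by fibres $i_P\delta_x$ with cuspidal support $\theta$. By \eqref{pyth}, all these $x$ lie in $D_M^1$. Hence $\cI/\fm^l\cI\in\cT_\ft$. Let $E_l\in\cT_\ft$ be the image of $\Pi_\ft$ in $(\cI/\fm^l\cI)^{\oplus s}$. By the Artin--Rees lemma, each $\Pi_\ft/\fm^j\Pi_\ft$ is a quotient of some $E_l$. In particular it lies in $\cT_\ft$.

We claim that $\Pi\to E_l$ is surjective. The algebra $\cH$ acts on $\cI/\fm^l\cI$ through Taylor expansions of the Fourier transform at points of $D_M^1$. By continuity, so does $\cS$. Therefore the action of $C$ obtained from $\cS_\ft$ is ordinary multiplication. The image of $\Pi$ is a subrepresentation, so by (T1) it is stable under $C$. It generates $E_l$ over $C$, and the claim follows.

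Let $V\in\cT_\ft$ be killed by a power of $\fm$. Every $G$-map $\Pi_\ft\to V$ factors through some $E_l$, so it is determined by its composite with $\Pi\to\Pi_\ft$. Conversely, every $G$-map $\Pi\to V$ extends to a $B$-linear map on $\Pi_\ft$. Every object of $\cT_\ft$ is a direct sum of such $V$, for various $\fm$. Thus $\Hom_G(\Pi_\ft,-)=\Hom_G(\Pi,-)$ on $\cT_\ft$. This functor is exact there, and the assertion about $C$ follows.

Now let $V$ be any representation killed by a power of $\fm$. By the Artin--Rees lemma, essential extensions of $\fm$-power torsion representations are $\fm$-power torsion. So $V$ has an injective resolution by such representations, and consequently
$$\Ext_G^i(\Pi_\ft,V)=\varinjlim_j\Ext_G^i(\Pi_\ft/\fm^j\Pi_\ft,V).$$
If $V=\pi\notin\ft$, this vanishes by (T2). If $V\in\cT_\ft$ and $i>0$, then (T2) shows that each class is killed by an embedding $V\to V''$ in $\cT_\ft$. It therefore comes from $\Ext_G^{i-1}(\Pi_\ft,V''/V)$. For $i=1$ the class is zero by the exactness proved above, and for $i>1$ it is zero by induction.
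\end{proof}

\subsection{Separating the components}

\begin{lemma}\label{cut}
Let $f\in\mathscr M(G)$, and let $\ft$ be a component. There is $f_\ft\in\mathscr M(G)$ which equals $f$ on $\cT_\ft$, and equals $1$ on $\cT_{\ft'}$ whenever $\ft'\ne\ft$ and $\|\ft'\|\le\|\ft\|$. It also equals $1$ outside the Bernstein component of $\ft$.
\end{lemma}

\begin{proof}
We may take $f=\Delta_Q$ with $Q$ monomial. Choose a finite resolution $\Pi_\bullet\to Q$ by finitely generated projectives, and lift $\phi$ to it. The homology groups of the complex $(\Pi_\bullet)_\ft$ are the pairs $Q_j=\mathrm{Tor}_j^\cH(B,Q)$. These depend $\fZ$-linearly on $Q$, so they are killed by the annihilator of $Q$ in $\fZ[T]$. Hence they are monomial. Put
$$f_\ft=\prod_j\Delta_{Q_j}^{(-1)^j}=\prod_j\Delta_{(\Pi_j)_\ft}^{(-1)^j}.$$
Since $\Delta_Q=\prod_j\Delta_{\Pi_j}^{(-1)^j}$, Proposition \ref{acyclic} gives the stated values on tempered representations. The last assertion holds because each $(\Pi_j)_\ft$ lies in the Bernstein component of $\ft$.
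\end{proof}

\subsection{The identity}
Write $z=p_1/p_2$, where $p_1,p_2$ are products of factors $1-b\lambda u^k$. After multiplying both by $\prod_{1\ne\kappa\in W_\ft}p_2\circ\kappa$, both are $W_\ft$-invariant. So we may assume $z=1/p$, where $p=\prod_j(1-b_j\lambda_ju^{k_j})$ lies in $C[u]$. Put
$$p^*=\prod_j(T^{k_j}-b_j\lambda_j)\in C[T],\qquad Q=\Pi_\ft\otimes_CC[T]/(p^*),\qquad\phi=T.$$
The support of $Q$ lies in the image of the zero set of $p^*$ in $D_M\times\C$. If $\delta$ has cuspidal support $(L,\sigma)$, each $\lambda_j$ extends from $D_M$ to $D_L$. Hence $Q$ is monomial.

By Proposition \ref{acyclic}, the function $f=\Delta_Q$ satisfies
\begin{equation}\label{target}
f(\pi)=\begin{cases}z(\pi)^{\dim\Hom_G(\Pi,\pi)}&\text{if }\pi\in\ft,\\1&\text{if }\pi\notin\ft,\end{cases}
\end{equation}
for all irreducible tempered $\pi$ with $\|\theta(\pi)\|\le\|\ft\|$. It also satisfies \eqref{target} outside the Bernstein component of $\ft$. List the finitely many remaining components $\ft'$ in order of increasing norm, and for each in turn replace $f$ by $f/f_{\ft'}$. By Lemma \ref{cut}, each step makes $f$ trivial on $\cT_{\ft'}$ and preserves the values already obtained. In the end \eqref{target} holds for all irreducible tempered $\pi$. By Theorem \ref{devissage}, $f$ is a geodesic product.

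A standard module has the form $i_{P'}\sigma_y$, with $\sigma$ an irreducible tempered representation of $M'$ and $y\in D_{M'}$. The number $w=\dim\Hom_G(\Pi,i_{P'}\sigma_y)$ is independent of $y$, because $\Pi$ is finitely generated and projective. Suppose the standard module belongs to $\ft$. After conjugation, $M\subset M'$ and $\sigma$ is a summand of a representation induced from $\delta_{x_0}$, with $x_0\in D_M^1$. For $y\in D_{M'}^1$, formula \eqref{target} gives
$$f(i_{P'}\sigma_y)=z(x_0y)^w.$$
Both sides are monomial in $y$ by Lemma \ref{family}, so they agree on all of $D_{M'}$. In the same way $f=1$ on the standard modules of other components. Therefore
$$f(\Ind_\G^G\rho)=\prod_\pi f(\Std(\pi))^{\mu(\pi)}=\prod_{\pi\in\ft}z(\pi)^{\mu(\pi)w(\pi)}.$$
Together with Theorem \ref{rat}, this proves Theorem \ref{main}. \qed

\section{A proof of Theorem \ref{closed}}

We record the rational function $\prod(1-\alpha u)^{-n_\alpha}$ as the element $\sum n_\alpha[\alpha]$ of the group ring $\mathcal E=\Z[\C^\times]$. The substitution $u\mapsto\alpha u$ is then multiplication by $[\alpha]$.

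Let $R$ be the direct sum of the Grothendieck groups of finite length representations of the groups $\GL_n(F)$, $n\ge0$. Under parabolic induction, $R$ is a polynomial ring on the essentially square-integrable representations, and its monomials are the standard modules. The sum $r=\sum r_{k,n-k}$ of the Jacquet functors for the upper triangular parabolic subgroups is a ring homomorphism $R\to R\otimes R$ \cite{Ze}.

\subsection{The Euler--Poincar\'e term}
Let $k\ge1$, and let $G^0\subset\GL_k(F)$ be the kernel of $\val\det$. Let $g_0$ be an element with $\val\det g_0=1$ and $g_0^k=\varpi$ that rotates a chamber of the building of $\PGL_k(F)$. For admissible $W$, let $e_k(W)\in\mathcal E$ correspond to
\begin{equation}\label{ek}
\prod_j\det\big(1-ug_0~\big|~H^j(G^0,W)\big)^{(-1)^{j+1}}=\prod_{\mathbf k}\det\big(1-u^e\varepsilon(g_0^e)g_0^e~\big|~W^{J_{\mathbf k}}\big)^{(-1)^i}.
\end{equation}
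On the right, $\mathbf k=(k_1,\dots,k_i)$ runs through the sequences with sum $k$, up to rotation. These index the $g_0$-orbits of faces of the chamber. The number $e$ is the size of the orbit, and $J_{\mathbf k}$ is the parahoric subgroup of a face in it. The equality holds because $H^*(G^0,W)$ is computed by the $G^0$-equivariant cochains on the building.

Clearly $e_k(1)=[1]$ and $e_k(W\otimes\alpha^{\val\det})=[\alpha]e_k(W)$. Also $e_k(W)=0$ if $W$ has no Iwahori-fixed vector.

We claim that $e_k$ vanishes on $i_P\sigma_x$ for $P=MN$ proper and $\sigma$ irreducible. Indeed,
$$H^j(G^0,i_P\sigma_x)=\Ext^j_M(r_P\ind_{G^0}^{\GL_k(F)}1,\sigma_x).$$
Choose $0\ne\eta\in X_*(A_M)$ with $\eta(\varpi)\in G^0$. This element acts on the first argument by a scalar, and on the second by a nonconstant function of $x$. So the cohomology vanishes for generic $x$. The determinants on the right of \eqref{ek} are continuous in $x$, and the claim follows. Since $\St_k\equiv(-1)^{k-1}1$ modulo properly induced representations, $e_k(\St_k)=(-1)^{k-1}[1]$.

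\subsection{An identity in $R$}
Let $E(\pi)\in\mathcal E$ correspond to $L(\pi,u)$, and let $y$ be a variable. Define linear maps $\omega,\partial:R\to\mathcal E[[y]]$ by
$$\omega(\Std(\pi))=y^{\cond(\pi)},\qquad\partial(\Std(\pi))=E(\pi)y^{\cond(\pi)}.$$
Both $E$ and $\cond$ are additive over the factors of a standard module \cite{Ja}. So $\omega$ is a ring homomorphism, and
\begin{equation}\label{leibniz}
\partial(V\times V')=\partial(V)\omega(V')+\omega(V)\partial(V').
\end{equation}
For $\delta=\St_n\otimes\alpha^{\val\det}$ we have $E(\delta)=[\alpha q^{-(n-1)/2}]$ and $\cond(\delta)=n-1$. For every other essentially square-integrable $\delta$ we have $E(\delta)=0$.

\begin{proposition}\label{hopf}
For every finite length representation $V$ of $\GL_n(F)$,
$$\partial(V)=\sum_{k=1}^n(1-y)^{k-1}[q^{-(k-1)/2}]\,(e_k\otimes\omega)(r_{k,n-k}V).$$
\end{proposition}

\begin{proof}
The map $r$ is multiplicative, and $e_k$ kills products of two elements of positive degree. So the right side also satisfies \eqref{leibniz}, and it suffices to compare the two sides on generators.

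If a generator is not an unramified twist of $\St_n$, its cuspidal support contains no unramified character of $\GL_1(F)$, and both sides vanish. Twisting by $\alpha^{\val\det}$ multiplies both sides by $[\alpha]$, so only $\St_n$ remains. We have
$$r_{k,n-k}\St_n=\St_k|\det|^{(n-k)/2}\otimes\St_{n-k}|\det|^{-k/2}.$$
Hence the right side equals
$$[q^{-(n-1)/2}]\Big(\sum_{k=1}^{n-1}(y-1)^{k-1}y^{n-k-1}+(y-1)^{n-1}\Big)=[q^{-(n-1)/2}]\,y^{n-1}=\partial(\St_n).$$
\end{proof}

\subsection{Comparing coefficients}
For $l\ge1$, let $K_1(m)\subset\GL_l(\oo)$ consist of the matrices whose last row is $(0,\dots,0,1)$ modulo $\varpi^m$. By the theory of newforms and oldforms \cite{JPS,Ree}, every irreducible generic representation $W'$ of $\GL_l(F)$ satisfies
\begin{equation}\label{old}
\omega(W')=(1-y)^l\sum_{m\ge0}y^m\dim W'^{K_1(m)}.
\end{equation}
Generic unramified twists of the factors of a standard module make it irreducible and generic, and change neither side. So \eqref{old} holds for standard modules, and hence for all $W'$ of finite length.

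Apply Proposition \ref{hopf} to each Bernstein summand of $V=\Ind_\G^G\rho$. Multiply by $[q^{(n-1)/2}](1-y)^{1-n}$ and take the coefficient of $y^m$. Only finitely many summands contribute, and \eqref{old} gives
$$\sum_{\cond(\pi)\le m}\mu(\pi)\binom{m-\cond(\pi)+n-2}{n-2}[q^{\frac{n-1}2}]E(\pi)=\delta_{m,0}\,e_n(V)+\sum_{k<n}[q^{\frac{n-k}2}]\sum_{W\otimes W'}e_k(W)\dim W'^{K_1(m)}.$$
Here $W\otimes W'$ runs through the composition factors of $r_{k,n-k}V$.

If $e_k(W)\ne0$, then $W$, and hence $W'$, has unramified central character. In that case
$$\dim W'^{K_1(m)}=\dim\big(W'\otimes\C[\mathbb P^{n-k-1}(\oo/\varpi^m\oo)]\big)^{\GL_{n-k}(\oo)}.$$
Moreover $t=\mathrm{diag}(g_0^e,1)$ satisfies $\delta_P(t)^{-1/2}=q^{e(n-k)/2}$. By \eqref{ek}, the $k$-th term therefore corresponds to $\prod_{\mathbf k}Z_{c_{\mathbf k},\tau_m}(V)^{(-1)^{i+1}}$, the product being over the $\mathbf k$ with sum $k$.

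For $k=n$, the element $g_0^e$ has order $n/e$ in $G$. The group it generates acts freely on $\G\backslash G/J_{\mathbf k}$, since $\G$ is torsion-free. Its orbits are the simplices of $X_\G$ of type $\mathbf k$, and each contributes $(1-u^n)^{\dim\rho}$ to the determinant in \eqref{ek}. So $e_n(V)$ corresponds to $(1-u^n)^{-\chi(X_\G)\dim\rho}$. Theorem \ref{closed} now follows from Theorem \ref{rat}. \qed

\section{Proofs of Theorem \ref{PW} and Proposition \ref{sharp}}

\subsection{Necessity, and the general linear group}
A geodesic product satisfies (a) and (b) by Lemma \ref{family}. Suppose a power $f^h$ satisfies them. Then (a) holds for $f$. For (b), write $f(i_P\sigma_x)^h$ as a product of powers of distinct irreducible binomials. For generic $x\in D_M^1$ their roots are simple and distinct, so every exponent is divisible by $h$. Hence (b) holds for $f$.

For $\GL_n(F)$ and $\PGL_n(F)$, each $i_P\delta_x$ with $x\in D_M^1$ is irreducible and generic \cite{Ze}. So an $f$ satisfying (a) and (b) is given by a local factor on each of finitely many components. Taking for $\Pi$ Bernstein summands of the Gelfand--Graev representation in \eqref{target} shows that $f$ is the restriction of a geodesic product.

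\subsection{Sufficiency}
We use the trace Paley--Wiener theorem \cite{BDK} and the inclusion of the elliptic cocenter in the rigid cocenter \cite{CH}, in the following form. Let $\ell$ be a linear form on the Grothendieck group of finite length representations of a reductive group $M$. Suppose that $\ell$ is supported on finitely many Bernstein components, is regular in unramified twists, and vanishes on properly induced representations. Then $\ell$ is the trace of an element of the Hecke algebra supported on elements that are compact modulo the centre.

\begin{lemma}\label{elliptic}
Let $f$ satisfy \textup{(a)} and \textup{(b)} for the group $M$, and let $f=1$ on all representations induced from tempered representations of proper Levi subgroups. Then some positive power of $f$ is the restriction of an element of $\mathscr M(M)$ which is trivial on all properly induced representations of finite length.
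\end{lemma}

\begin{proof}
Let $\Lambda=\{\eta(\varpi):\eta\in X_*(A_M)\}$. Restriction $D_M\to\Hom(\Lambda,\C^\times)$ is an isogeny, say of degree $h$. Consider the rational Grothendieck group of the finite length representations of $M/\Lambda$ lying in the finitely many components that support $f$. Let $\bar R$ be its quotient by the properly induced representations. This space is finite-dimensional \cite{BDK}. By the Langlands classification, the same space results if only tempered representations are used throughout. Choose a basis of irreducible tempered $\sigma_j$, and let $\ell_j$ be the dual basis, extended by zero to the other components.

For irreducible $W$, let $D(W)$ be the set of the $h$ points $x$ such that $W_{x^{-1}}$ is trivial on $\Lambda$. Choose $\beta\in\C[D_M]$ equal to $1$ at the identity and to $0$ at the other points of the kernel of the isogeny. The form $W\mapsto\sum_{x\in D(W)}\beta(x)\ell_j(W_{x^{-1}})$ extends $\ell_j$ and satisfies the hypotheses recalled above. Its test function is a finite sum of functions supported on open subgroups that are compact modulo $\Lambda$. Hence $\ell_j$ is a complex linear combination of forms $\dim\Hom_K(\xi,-)$, with $K$ compact open in $M/\Lambda$. All these forms take rational values, so the coefficients can be chosen rational. Thus for some $h'\ge1$ we have $h'\ell_j=\dim\Hom(\Pi_j,-)$, where $\Pi_j$ is a virtual finitely generated projective representation of $M/\Lambda$.

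Let $\Pi$ be finitely generated and projective for $M/\Lambda$. Then
$$Q=\Pi\otimes\C[D_M][T]/(T^k-b\lambda)$$
is finitely generated and projective for $M$, because $\C[D_M]$ is free of finite rank over $\C[\Lambda]$. With $\phi=T$ it is a monomial pair, since $\phi^{kh}$ is a constant multiple of an element of $\Lambda$. For irreducible $W$,
$$\Delta_Q(W)=\prod_{x\in D(W)}(1-b\lambda(x)u^k)^{-\dim\Hom(\Pi,W_{x^{-1}})}.$$
Let $z_j$ be the monomial function which equals $f((\sigma_j)_x)$ on $D_M^1$. Multiplying such determinants gives $f'\in\mathscr M(M)$ with
$$f'(W)=\prod_{x\in D(W)}\prod_jz_j(x)^{h'\ell_j(W_{x^{-1}})}.$$
This is trivial on properly induced representations. If $W$ is tempered, then $D(W)\subset D_M^1$ and each inner product equals $f(W)^{h'}$. So $f'(W)=f(W)^{hh'}$.
\end{proof}

Now let $f$ satisfy (a) and (b) for $G$. List the conjugacy classes of Levi subgroups by increasing semisimple rank. Suppose that $f$ is trivial on all representations induced from tempered representations of the classes preceding $M$. Then Lemma \ref{elliptic} applies to $f\circ i_P$. It gives $f'\in\mathscr M(M)$ which restricts to $(f\circ i_P)^s$ for some $s\ge1$. By \eqref{adj} and Theorem \ref{devissage}, $f'\circ r_P$ is a geodesic product.

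In the geometric lemma for $r_Pi_{P'}\sigma$, the term indexed by $w$ is properly induced unless $M\subset wM'w^{-1}$. So $f'(r_Pi_{P'}\sigma)=1$ if $M'$ precedes $M$. If $M'=M$ and $\sigma$ is tempered, then
$$f'(r_Pi_P\sigma)=\prod_{w\in N_G(M)/M}f'(w\sigma)=f(i_P\sigma)^{s'},\qquad s'=s\,|N_G(M)/M|.$$
Thus $f^{s'}/(f'\circ r_P)$ satisfies (a) and (b), and it is trivial on the representations induced from tempered representations of $M$ and of its predecessors. The process ends with $M=G$, which proves Theorem \ref{PW}. \qed

\subsection{A proof of Proposition \ref{sharp}}
(1) Take a torsion-free cocompact lattice in $\PGL_n(F)$. It is finitely generated and linear, so it has a descending chain of finite index normal subgroups $\G_j$ with trivial intersection. Let $\cG$ be a geodesic product. By \eqref{trace}, each coefficient of $\log\cG(V)$ is the trace on $V$ of a fixed element of $\cH$. For large $j$, no nontrivial element of $\G_j$ has a conjugate in the support of that element. So for $V=\Ind_{\G_j}^G1$ and large $j$, each coefficient is a constant multiple of $\mathrm{vol}(\G_j\backslash G)$.

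By the theorem of Garland and Casselman \cite[XIII, \S2]{BW}, $m(\St)=(-1)^{n-1}(\chi(X_{\G_j})-1)$. The Euler characteristic is proportional to the volume, so $m(\St)$ is not. This proves the first assertion.

Now let $n=2$. By Theorem \ref{main}, $\prod_\pi L(\pi,u)^{\mu(\pi)\dim\Std(\pi)^U}$ is the value of a geodesic product. The only irreducible representations with $U$-fixed vectors that are not standard are the two unramified characters $\chi\circ\det$ with $\chi^2=1$. Each is the difference of a principal series and $\St\otimes\chi$. So this value, divided by $\prod_\pi L(\pi,u)^{m(\pi)\dim\pi^U}$, equals
$$\prod_\chi(1-\chi(\varpi)q^{1/2}u)^{-m(\chi\circ\det)}.$$
The coefficient of $u^2$ in its logarithm is $q/2$ or $q$. It is bounded and nonzero, and hence not proportional to the volume.

\smallskip
(2) The degree of $Z_{c,\tau}(V)^{-1}$ is $e\dim\Hom_G(i_{\bar P}\ind_J^M\tau^*,V)$. So the degree of any geodesic product has the form $\dim\Hom_G(\Pi,-)$, with $\Pi$ a virtual finitely generated projective representation.

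Let $\psi$ be a character of $\Z_7^\times$ of order three. Consider the principal series component of $\SL_3(\mathbb Q_7)$ attached to $(1,\psi,\psi^2)$. By \cite{Ro}, it is equivalent, compatibly with parabolic induction, to the category of modules over $\C[D]\rtimes\langle s\rangle$. Here $D$ is a two-dimensional torus, and $s$ is an automorphism of order three whose fixed points form a group $\{1,x,x^2\}$ of order three. The principal series at a fixed point splits into three summands, distinguished by the eigenvalue of $s$. All other principal series in the component are irreducible.

Put $\ell=1$ on the irreducible principal series of this component, and on the summands at $1,x,x^2$ with respective eigenvalues $1,1,e^{2\pi i/3}$. Put $\ell=0$ on all other irreducible representations. In this component, any representation induced from an irreducible representation of a proper Levi subgroup is a full principal series. So $f=(1-u)^\ell$ satisfies (a) and (b).

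A finitely generated projective module is an $s$-equivariant vector bundle on $D$. Its determinant is a trivial line bundle on which $s$ acts through a unit $b\lambda$, and evaluation at $1$ gives $b^3=1$. So the determinants of $s$ on the three fixed fibres have product $b^3\lambda(x)^3=1$. The multiplicities prescribed by $\ell$ would give the product $e^{2\pi i/3}$. Hence $\ell$ is not the degree of a geodesic product. \qed

\begin{thebibliography}{BDK}
\bibitem[Ba]{Ba} H. Bass, \emph{The Ihara--Selberg zeta function of a tree lattice}, Internat. J. Math. 3 (1992).
\bibitem[BL]{BL} A. Bartels and W. L\"uck, \emph{Algebraic K-theory of reductive $p$-adic groups}, arXiv:2306.03452.
\bibitem[Be]{Be} J. Bernstein, \emph{Representations of $p$-adic groups}, lectures at Harvard University, notes by K. Rumelhart, 1992.
\bibitem[BDK]{BDK} J. Bernstein, P. Deligne and D. Kazhdan, \emph{Trace Paley--Wiener theorem for reductive $p$-adic groups}, J. Analyse Math. 47 (1986).
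\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.
\bibitem[BK]{BK} A. Braverman and D. Kazhdan, \emph{Remarks on the asymptotic Hecke algebra}, in Lie groups, geometry, and representation theory, Birkh\"auser, 2018.
\bibitem[BH]{BH} C. Bushnell and G. Henniart, \emph{Generalized Whittaker models and the Bernstein center}, Amer. J. Math. 125 (2003).
\bibitem[Ca]{Ca} W. Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.
\bibitem[CS]{CS} K. Y. Chan and G. Savin, \emph{Bernstein--Zelevinsky derivatives: a Hecke algebra approach}, Int. Math. Res. Not. (2019).
\bibitem[CH]{CH} D. Ciubotaru and X. He, \emph{Cocenters of $p$-adic groups, III: elliptic and rigid cocenters}, Peking Math. J. 4 (2021).
\bibitem[De]{De} A. Deitmar, \emph{Geometric zeta-functions on $p$-adic groups}, arXiv:dg-ga/9701008.
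\bibitem[DK]{DK} A. Deitmar and M.-H. Kang, \emph{Geometric zeta functions for higher rank $p$-adic groups}, arXiv:1303.6848.
\bibitem[FLW]{FLW} Y. Fang, W.-C. W. Li and C.-J. Wang, \emph{The zeta functions of complexes from $Sp(4)$}, Int. Math. Res. Not. (2013).
\bibitem[Ih]{Ih} Y. Ihara, \emph{On discrete subgroups of the two by two projective linear group over $p$-adic fields}, J. Math. Soc. Japan 18 (1966).
\bibitem[Ja]{Ja} H. Jacquet, \emph{Principal $L$-functions of the linear group}, Proc. Sympos. Pure Math. 33, part 2, 1979.
\bibitem[JPS]{JPS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. 256 (1981); correction by H. Jacquet, Pacific J. Math. 260 (2012).
\bibitem[KL1]{KL1} M.-H. Kang and W.-C. W. Li, \emph{Zeta functions of complexes arising from $\PGL(3)$}, Adv. Math. 256 (2014).
\bibitem[KL2]{KL2} M.-H. Kang and W.-C. W. Li, \emph{Artin $L$-functions on $\PGL_3$}, arXiv preprint, June 2014.
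\bibitem[KLW]{KLW} M.-H. Kang, W.-C. W. Li and C.-J. Wang, \emph{The zeta functions of complexes from $\PGL(3)$: a representation-theoretic approach}, Israel J. Math. 177 (2010).
\bibitem[KW]{KW} M.-H. Kang and C.-J. Wang, \emph{Combinatorial zeta functions of type $\widetilde A_2$}, arXiv:2611.28064.
\bibitem[KY]{KY} M.-H. Kang and J.-K. Yu, \emph{Zeta functions of $\PGL_n$ over non-Archimedean local fields}, arXiv:2607.21262.
\bibitem[La]{La} G. Laumon, \emph{Cohomology of Drinfeld modular varieties, Part I}, Cambridge Univ. Press, 1996.
\bibitem[Me]{Me} R. Meyer, \emph{Homological algebra for Schwartz algebras of reductive $p$-adic groups}, in Noncommutative geometry and number theory, Vieweg, 2006; arXiv:math/0501548.
\bibitem[MP]{MP} A. Moy and G. Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. 71 (1996).
\bibitem[OS]{OS} E. Opdam and M. Solleveld, \emph{Extensions of tempered representations}, Geom. Funct. Anal. 23 (2013); arXiv:1105.3802.
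\bibitem[Ree]{Ree} M. Reeder, \emph{Old forms on $\GL_n$}, Amer. J. Math. 113 (1991).
\bibitem[Re]{Re} D. Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Soc. Math. France, 2010.
\bibitem[Ro]{Ro} A. Roche, \emph{Types and Hecke algebras for principal series representations of split reductive $p$-adic groups}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).
\bibitem[So]{So} M. Solleveld, \emph{Periodic cyclic homology of reductive $p$-adic groups}, arXiv:0710.5815.
\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).
\bibitem[Ze]{Ze} A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).
\end{thebibliography}

\end{document}
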